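\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A chemotaxis system with discontinuous data]{A short proof of global existence and asymptotics for a singular PDE-ODE chemotaxis system with discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional PDE-ODE chemotaxis model with logarithmic sensitivity, and the parabolic-hyperbolic system obtained from it by a Cole-Hopf transformation. Peng, Wang and Zhu proved that discontinuous perturbations of a constant state, small in $L^2$ and with the hyperbolic component bounded in $L^{p_0}$ for some $p_0>4$, generate global weak solutions which return to that state. We prove their theorem by one application of the contraction principle on the whole time axis. The proof consists of three short estimates for the linearized system and one product estimate. It needs no approximation, local theory, blowup criterion or compactness. The same argument covers every $p_0>2$ and gives convergence in the endpoint norms.
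\end{abstract}

\subjclass[2020]{35A01, 35B40, 35Q92, 92C17}
\keywords{Chemotaxis, asymptotic stability, discontinuous initial data, contraction principle}

\maketitle

\section{Introduction}

The subject of this paper is the chemotaxis model
\begin{equation}\label{ks}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln c),\\
c_t=-\mu uc,
\end{cases}
\qquad x\in\R^2,\ t>0,
\end{equation}
with constants $\chi,\mu>0$. Cells of density $u$ move towards a chemical of concentration $c$, which they consume and which does not diffuse. The model belongs to the family introduced by Keller and Segel \cite{KS}, and was used in \cite{LSN} for the onset of tumor angiogenesis. We study solutions for which $u$ approaches a constant $\bar u>0$ at spatial infinity. After replacing $c$ by $c^\chi$ and rescaling $u$, $x$ and $t$, we may assume that $\chi=\mu=\bar u=1$.

The singularity at $c=0$ is removed by the Cole-Hopf transformation $\bv=-\nabla\ln c$ of \cite{LS,WH}. It leads to the Cauchy problem
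\begin{equation}\label{hp}
\begin{cases}
u_t-\Delta u=\nabla\cdot(u\bv),\\
\bv_t=\nabla u,\\
(u,\bv)(x,0)=(u_0,\bv_0)(x),
\end{cases}
\end{equation}
with far-field state $(1,\mathbf 0)$. Being a gradient, $\bv_0$ satisfies $\nabla^\perp\cdot\bv_0=0$, where $\nabla^\perp=(\partial_2,-\partial_1)$.

Much is known about \eqref{hp} in several dimensions when the data have some differentiability. Local and small global classical solutions were constructed in \cite{LLZ}, and a blowup criterion was given in \cite{FZ}. Global solutions near the constant state were obtained by Hao \cite{Hao} in Besov spaces, by Deng and Li \cite{DL} for small data in $L^2(\R^3)\times H^1(\R^3)$, and by Wang, Xiang and Yu \cite{WXY} for $H^2$ data which are small in $H^1$. Discontinuous data were treated in one dimension in \cite{PW}, and in the plane by Peng, Wang and Zhu \cite{PWZ}. Recently Chen and Peng \cite{CP} found sharp decay rates for such solutions in $\R^3$.

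The proof in \cite{PWZ}, whose framework is also used in \cite{CP}, adapts the method of Hoff \cite{Hoff}. The data are mollified, and the smooth solutions are continued by means of \cite{LLZ,FZ}. Uniform bounds come from a bootstrap on four quantities. This involves energy estimates for the time-differentiated system and a div-curl estimate for the effective viscous flux $\mathbf F=\nabla u+u\bv$. A compactness argument then gives the solution, and a further argument gives its limit as $t\to\infty$.

Our aim is to show that the theorem of \cite{PWZ} follows directly from the linearized system. Put $n=u-1$ and $K=(1-\Delta)^{-1}$. In place of $\mathbf F$ we use
\[
\bw=\bv+\nabla Kn,
\]
which satisfies
\begin{equation}\label{key}
\bw_t+\bw=2\nabla Kn+K\bv+\nabla K\nabla\cdot(n\bv).
\end{equation}
The linear terms on the right are controlled in $L^q$, $2<q<\infty$, by the $L^2$ norm of $(n,\bv)$, and $\nabla K\nabla\cdot$ is bounded on $L^q$. So $\bv$ can be estimated in $L^q$ without any information on $u_t$ or $\nabla\mathbf F$. To control $n\bv$ for large times, we write $\bv=K\bv-\Delta K\bv$. The linearized flow makes the first part $L^4$ and the second part $L^2$ in space-time, which is exactly what is needed to put $n\bv$ in $L^2$.

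The individual devices are known. The variable $\bw$ is the analogue of the modified velocity of Danchin, Fanelli and Paicu \cite{DFP} for compressible fluids, a variant of the effective velocity of Haspot \cite{Haspot}. Similar changes of unknown were used in viscoelasticity by Pego \cite{Pego} and Rybka \cite{Rybka}. Our $L^2$ estimate is the Fourier energy method of Umeda, Kawashima and Shizuta \cite{UKS}; a cross term of the same kind appears in \cite{CP}. Time-weighted contraction arguments are classical, see Kato \cite{Kato}. For \eqref{hp} itself, the closest method is that of Deng and Li \cite{DL}, who combine Fourier analysis of the linearization with a fixed point but need $\bv_0\in H^1$. What we add is a set of norms, in which no derivative of $\bv$ is required, that makes these devices close.

We use the notion of solution of \cite{PWZ}.

\begin{definition}[Weak solutions]\label{def}
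A pair $(u,\bv)$ with $u,\nabla u,\bv,u\bv\in L^1_{\rm loc}(\R^2\times[0,\infty))$ is a global weak solution of \eqref{hp} if, for every $\Psi\in C_c^\infty(\R^2\times[0,\infty))$,
\begin{align*}
&\int_{\R^2}u_0\Psi(\cdot,0)\,dx+\int_0^\infty\!\!\int_{\R^2}\big(u\Psi_t-(\nabla u+u\bv)\cdot\nabla\Psi\big)\,dxdt=0,\\
&\int_{\R^2}\bv_0\Psi(\cdot,0)\,dx+\int_0^\infty\!\!\int_{\R^2}\big(\bv\Psi_t-u\nabla\Psi\big)\,dxdt=\mathbf 0.
\end{align*}
\end{definition}

Below, $C_b$ stands for bounded and continuous, and $C_0(\R^2)$ is the space of continuous functions vanishing at infinity, with the supremum norm.

\begin{theorem}\label{main}
For every $2<p_0<\infty$ there is $\kappa=\kappa(p_0)>0$ with the following property. Let $M>0$ and
\[
u_0-1\in L^2(\R^2),\qquad \bv_0\in L^2(\R^2)\cap L^{p_0}(\R^2),\qquad\nabla^\perp\cdot\bv_0=0,
\]
and suppose that
\begin{equation}\label{small}
\norm{\bv_0}_{L^{p_0}}\le M,\qquad \norm{u_0-1}_{L^2}^2+\norm{\bv_0}_{L^2}^2\le\varepsilon:=\kappa(1+M)^{-2}.
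\end{equation}
Then \eqref{hp} has a global weak solution such that
\begin{equation}\label{reg}
\begin{cases}
u-1\in C_b([0,\infty);L^2)\cap C((0,\infty);C_0(\R^2)),\quad\nabla u\in L^2(0,\infty;L^2),\\
\bv\in C_b([0,\infty);L^2)\cap L^\infty(0,\infty;L^{p_0}),
\end{cases}
\end{equation}
and, for all $2\le p_1\le\infty$ and $2\le p_2\le p_0$,
\begin{equation}\label{decay}
\norm{u(t)-1}_{L^{p_1}}+\norm{\bv(t)}_{L^{p_2}}\to0\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{PWZ}. There one assumes in addition that $p_0>4$ and $u_0\ge0$, the continuity of $\bv$ in time is stated in $H^{-1}$, and \eqref{decay} is obtained for $2<p_1\le\infty$ and $2<p_2<p_0$. As in \cite{PWZ}, $M$ is arbitrary, and the data may be discontinuous and unbounded. The sign of $u_0$ plays no role in our proof, but it is preserved (Remark \ref{sign}).
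\end{remark}

For the original model we obtain the following statement, which contains \cite[Theorem 1.2]{PWZ}.

\begin{theorem}\label{orig}
Let $c_0>0$ with $\ln c_0\in L^1_{\rm loc}(\R^2)$, and let $u_0$ and $\bv_0=-\nabla\ln c_0$ satisfy the hypotheses of Theorem \ref{main}. Then \eqref{ks} has a global weak solution $(u,c)$ with data $(u_0,c_0)$, in the sense that $c_t=-uc$ and $(u,\bv)=(u,-\nabla\ln c)$ is a weak solution of \eqref{hp}. It satisfies \eqref{reg} and \eqref{decay}. If $p_0\ge4$, then $\nabla\ln c\in L^4(0,\infty;L^4)$. If $c_0\in L^\infty(\R^2)$, then $\sup_{t\ge0}e^{\lambda t}\norm{c(t)}_{L^\infty}<\infty$ for every $\lambda<1$.
\end{theorem}

Section 2 fixes the notation and states the textbook inequalities that we use. Section 3 contains all the estimates. Theorems \ref{main} and \ref{orig} are proved in Sections 4 and 5.

\section{Preliminaries}

{\bf Notations}.
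\begin{itemize}
\item $\norm{\cdot}$ is the norm of $L^2(\R^2)$, and $L^r_tL^q=L^r(0,\infty;L^q(\R^2))$.
\item $\sigma(t)=\min\{1,t\}$, and $\hat g$ is the unitary Fourier transform of $g$ in $x$.
\item $K=(1-\Delta)^{-1}$, so that $I=K-\Delta K$.
\item The constants $C$ depend only on the Lebesgue exponents involved.
\end{itemize}

We need three standard facts.

\begin{lemma}\label{facts}
Let $2<q<\infty$.
\begin{enumerate}
\item[(a)] For $g\in H^1(\R^2)$ we have $\norm{g}_{L^q}\le C\norm{g}^{2/q}\norm{\nabla g}^{1-2/q}\le C\norm{g}_{H^1}$.
\item[(b)] $K$ is bounded from $L^2$ to $H^2$ and from $L^q$ to $W^{2,q}$. In particular,
\[
\norm{Kg}_{L^q}+\norm{\nabla Kg}_{L^q}\le C\norm{g},\qquad\norm{\nabla K\nabla\cdot\ff}_{L^q}\le C\norm{\ff}_{L^q}.
\]
\item[(c)] For $h>0$, the operator $e^{h\Delta}$ maps $L^2$ into $C_0(\R^2)$, and
\[
\norm{e^{h\Delta}g}_{L^\infty}\le Ch^{-\frac12}\norm{g},\qquad\norm{e^{h\Delta}\nabla\cdot\ff}_{L^\infty}\le Ch^{-\frac12-\frac1q}\norm{\ff}_{L^q}.
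\]
\end{enumerate}
\end{lemma}

Part (a) is the Gagliardo-Nirenberg inequality \cite{Friedman}. Part (b) is the Calder\'on-Zygmund estimate for $1-\Delta$ \cite[Chapter V, Theorem 3]{Stein}, combined with (a). Part (c) is H\"older's inequality applied to the heat kernel.

With $n=u-1$, problem \eqref{hp} is the case $\ff=n\bv$ of the linear problem
\begin{equation}\label{lin}
\begin{cases}
n_t-\Delta n=\nabla\cdot(\bv+\ff),\\
\bv_t=\nabla n,\\
(n,\bv)|_{t=0}=U_0=(n_0,\bv_0).
\end{cases}
\end{equation}
For $U=(n,\bv)$ and $2<q<\infty$ we set
\begin{align*}
\norm{U}_E&=\sup_{t\ge0}\norm{U(t)}+\norm{\nabla n}_{L^2_tL^2}+\norm{\nabla K\bv}_{L^2_tL^2}+\norm{\Delta K\bv}_{L^2_tL^2},\\
\norm{U}_{X_q}&=\norm{U}_E+\sup_{t\ge0}\norm{\bv(t)}_{L^q}+\sup_{t>0}\sigma(t)^{\frac12}\norm{n(t)}_{L^\infty},\\
\norm{\ff}_{Y_q}&=\norm{\ff}_{L^2_tL^2}+\norm{\sigma^{\frac12}\ff}_{L^\infty_tL^q}.
\end{align*}
Let $X_q$ be the Banach space of all $U\in C([0,\infty);L^2)$ with $\norm{U}_{X_q}<\infty$, and let $Y_q$ be the space of measurable vector fields with $\norm{\ff}_{Y_q}<\infty$. Lemma \ref{facts}(a) with $q=4$ gives
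\begin{equation}\label{L4}
\norm{n}_{L^4_tL^4}+\norm{K\bv}_{L^4_tL^4}\le C\norm{U}_E.
\end{equation}

\section{A Priori Estimates for the Linearized System}

Throughout this section $U_0\in L^2$, $\nabla^\perp\cdot\bv_0=0$ and $\ff\in L^2_tL^2$. No smallness is assumed. We begin by solving \eqref{lin} in $L^2$.

\begin{lemma}\label{lemE}
Problem \eqref{lin} has a weak solution $U=S(U_0,\ff)\in C([0,\infty);L^2)$, depending linearly on $(U_0,\ff)$, such that $\nabla^\perp\cdot\bv=0$ and
\[
\norm{U}_E\le C\big(\norm{U_0}+\norm{\ff}_{L^2_tL^2}\big),\qquad\lim_{t\to\infty}\norm{U(t)}=0.
\]
\end{lemma}

\begin{proof}
Write $r=|\xi|$, $\omega=\xi/r$ and $g=i\omega\cdot\hat\ff$. Since $\bv_0$ is curl free, $\hat\bv_0$ is parallel to $\omega$. We therefore look for $\hat n=a$ and $\hat\bv=i\omega b$, and \eqref{lin} becomes
\begin{equation}\label{ode}
a_t=-r^2a-rb+rg,\qquad b_t=ra.
\end{equation}
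For almost every $\xi$ we have $g(\xi,\cdot)\in L^2(0,\infty)$, and we define $(a,b)$ by solving this linear ODE with the given data. Put
\[
\mathcal E=|a|^2+|b|^2+\frac{r}{1+r^2}\operatorname{Re}(a\bar b),\qquad\rho=\frac{r^2}{1+r^2},\qquad A=r|a|,\qquad B=\sqrt\rho\,|b|.
\]
Then $\frac34(|a|^2+|b|^2)\le\mathcal E\le\frac54(|a|^2+|b|^2)$ and $\rho\le\min\{1,r^2\}$. By \eqref{ode},
\begin{equation}\label{lyap}
\begin{split}
\mathcal E_t&=-2r^2|a|^2+2r\operatorname{Re}(g\bar a)+\rho\big(|a|^2-|b|^2-r\operatorname{Re}(a\bar b)+\operatorname{Re}(g\bar b)\big)\\
&\le-A^2-B^2+AB+(2A+B)|g|\\
&\le-\tfrac14(A^2+B^2)+5|g|^2.
\end{split}
\end{equation}
Hence, for all $t\ge0$,
\[
\mathcal E(\xi,t)+\frac14\int_0^t(A^2+B^2)\,ds\le H(\xi):=\mathcal E(\xi,0)+5\int_0^\infty|g|^2\,ds,
\]
and $\int H\,d\xi\le C(\norm{U_0}^2+\norm{\ff}_{L^2_tL^2}^2)$. Since $\rho=(r^2+r^4)/(1+r^2)^2$, Plancherel's theorem gives
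\[
\int_{\R^2}(A^2+B^2)\,d\xi=\norm{\nabla n}^2+\norm{\nabla K\bv}^2+\norm{\Delta K\bv}^2,
\]
and the bound on $\norm{U}_E$ follows. Testing \eqref{ode} against the Fourier transform of a test function shows that $U$ is a weak solution of \eqref{lin}.

Finally, $A^2+B^2\ge\frac45\rho\,\mathcal E$, so \eqref{lyap} gives $\mathcal E_t+\frac15\rho\,\mathcal E\le5|g|^2\in L^1(0,\infty)$. Thus $\mathcal E(\xi,t)\to0$ as $t\to\infty$ for almost every $\xi$. Dominated convergence, with majorant a multiple of $H$, yields both $U\in C([0,\infty);L^2)$ and $\norm{U(t)}\to0$.
\end{proof}

In the next two lemmas we assume also that $\bv_0\in L^q$ and $\ff\in Y_q$ for some $2<q<\infty$, and we write
\[
(n,\bv)=U=S(U_0,\ff),\qquad\Gamma=\norm{U_0}+\norm{\bv_0}_{L^q}+\norm{\ff}_{Y_q}.
\]

\begin{lemma}\label{lemv}
For all $t\ge0$,
\begin{equation}\label{vq}
\norm{\bv(t)}_{L^q}\le C\norm{n(t)}+Ce^{-t}\Gamma+C\int_0^te^{s-t}\big(\norm{U(s)}+\norm{\ff(s)}_{L^q}\big)\,ds\le C\Gamma.
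\end{equation}
\end{lemma}

\begin{proof}
Let $\bw=\bv+\nabla Kn\in C([0,\infty);L^2)$. Since $\bv$ is curl free, $\nabla\nabla\cdot\bv=\Delta\bv$. Using this and $\Delta K=K-I$, we get from \eqref{lin}
\[
\bw_t=\nabla n+\Delta K\nabla n+\Delta K\bv+\nabla K\nabla\cdot\ff=\nabla Kn+K\bv-\bv+\nabla K\nabla\cdot\ff.
\]
That is, $\bw_t+\bw=2\nabla Kn+K\bv+\nabla K\nabla\cdot\ff$, as announced in \eqref{key}. The right side belongs to $L^2_{\rm loc}([0,\infty);L^2)$, so
\begin{equation}\label{vform}
\bv(t)=-\nabla Kn(t)+e^{-t}(\bv_0+\nabla Kn_0)+\int_0^te^{s-t}\big(2\nabla Kn+K\bv+\nabla K\nabla\cdot\ff\big)(s)\,ds.
\end{equation}
The first inequality in \eqref{vq} now follows from Lemma \ref{facts}(b). The second follows from Lemma \ref{lemE} and $\int_0^te^{s-t}\sigma(s)^{-1/2}ds\le3$.
\end{proof}

\begin{lemma}\label{lemn}
We have $n\in C((0,\infty);C_0(\R^2))$ and
\[
\sup_{t>0}\sigma(t)^{\frac12}\norm{n(t)}_{L^\infty}\le C\Gamma,\qquad\lim_{t\to\infty}\norm{n(t)}_{L^\infty}=0.
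\]
\end{lemma}

\begin{proof}
Let $t>0$ and $0<h\le\sigma(t)/2$. Integrating the first equation of \eqref{ode} gives Duhamel's formula
\[
n(t)-e^{h\Delta}n(t-h)=\int_{t-h}^te^{(t-s)\Delta}\nabla\cdot(\bv+\ff)(s)\,ds.
\]
On $[t-h,t]$ we have $\sigma(s)\ge\sigma(t)/2$, so $\norm{(\bv+\ff)(s)}_{L^q}\le C\Gamma\sigma(t)^{-1/2}$ by Lemma \ref{lemv}. As $q>2$, Lemma \ref{facts}(c) gives
\begin{equation}\label{step}
\norm{n(t)-e^{h\Delta}n(t-h)}_{L^\infty}\le C\Gamma\sigma(t)^{-\frac12}h^{\frac12-\frac1q},
\end{equation}
and therefore
\begin{equation}\label{ninf}
\norm{n(t)}_{L^\infty}\le Ch^{-\frac12}\norm{n(t-h)}+C\Gamma\sigma(t)^{-\frac12}h^{\frac12-\frac1q}.
\end{equation}
By Lemma \ref{lemE}, the choice $h=\sigma(t)/2$ in \eqref{ninf} gives the bound, and letting first $t\to\infty$ and then $h\to0$ gives the limit. For fixed $h$, the map $t\mapsto e^{h\Delta}n(t-h)$ is continuous with values in $C_0(\R^2)$. By \eqref{step}, these maps converge to $n$ as $h\to0$, uniformly on every interval $[t_0,\infty)$ with $t_0>0$. This proves the continuity.
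\end{proof}

Together, Lemmas \ref{lemE}--\ref{lemn} show that $S(U_0,\ff)\in X_q$ and
\begin{equation}\label{linest}
\norm{S(U_0,\ff)}_{X_q}\le C\big(\norm{U_0}+\norm{\bv_0}_{L^q}+\norm{\ff}_{Y_q}\big).
\end{equation}
It remains to estimate the product.

\begin{lemma}\label{lemprod}
If $U=(n,\bv)$ and $U'=(n',\bv')$ belong to $X_q$, then
\[
\norm{n\bv'}_{Y_q}\le C\norm{U}_{X_q}\norm{U'}_{X_q}.
\]
\end{lemma}

\begin{proof}
The weighted part of the norm is bounded by $\sigma^{1/2}\norm{n}_{L^\infty}\norm{\bv'}_{L^q}$. For the $L^2_tL^2$ part we use Lemma \ref{facts}(a) when $t\le1$, and $\bv'=K\bv'-\Delta K\bv'$ when $t\ge1$. This gives
\begin{align*}
\norm{n\bv'}_{L^2(0,1;L^2)}&\le\norm{n}_{L^2(0,1;L^{2q/(q-2)})}\norm{\bv'}_{L^\infty_tL^q}\le C\norm{n}_{L^2(0,1;H^1)}\norm{\bv'}_{L^\infty_tL^q},\\
\norm{n\bv'}_{L^2(1,\infty;L^2)}&\le\norm{n}_{L^4_tL^4}\norm{K\bv'}_{L^4_tL^4}+\sup_{t\ge1}\norm{n(t)}_{L^\infty}\norm{\Delta K\bv'}_{L^2_tL^2}.
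\end{align*}
By \eqref{L4}, both right sides are at most $C\norm{U}_{X_q}\norm{U'}_{X_q}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The data are not small in $L^{p_0}$, so we contract at an intermediate exponent and carry the $L^{p_0}$ bound along. Define $q\in(2,p_0)$ by $\frac1q=\frac12\big(\frac12+\frac1{p_0}\big)$, and let $X=X_q$ and $U_0=(u_0-1,\bv_0)$. By H\"older's inequality and \eqref{small},
\[
\delta:=\norm{U_0}+\norm{\bv_0}_{L^q}\le\varepsilon^{\frac12}+\big(M\varepsilon^{\frac12}\big)^{\frac12}\le\kappa^{\frac12}+\kappa^{\frac14}.
\]
For $U=(n,\bv)\in X$ put
\[
\Phi(U)=S(U_0,n\bv),\qquad[U]=\sup_{t\ge0}\norm{\bv(t)}_{L^{p_0}}\in[0,\infty].
\]
There is a constant $C_*$, depending only on $p_0$, such that for $U,U'\in X$ with $[U]<\infty$,
\begin{align}
\norm{\Phi(U)}_X&\le C_*\big(\delta+\norm{U}_X^2\big),\label{c1}\\
\norm{\Phi(U)-\Phi(U')}_X&\le C_*\big(\norm{U}_X+\norm{U'}_X\big)\norm{U-U'}_X,\label{c2}\\
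[\Phi(U)]&\le C_*\big(\delta+\norm{U}_X^2+M+\norm{U}_X[U]\big).\label{c3}
\end{align}
Indeed, \eqref{c1} and \eqref{c2} follow from \eqref{linest} and Lemma \ref{lemprod}, because
\[
\Phi(U)-\Phi(U')=S\big(0,(n-n')\bv+n'(\bv-\bv')\big).
\]
Estimate \eqref{c3} is Lemma \ref{lemv} with exponent $p_0$, because $\norm{n\bv}_{L^2_tL^2}\le C\norm{U}_X^2$ and $\sigma^{1/2}\norm{n\bv}_{L^{p_0}}\le\norm{U}_X[U]$.

Set $R=1/(4C_*)$ and $N=2(R+C_*M)$, and choose $\kappa=\kappa(p_0)$ so small that $C_*(\kappa^{1/2}+\kappa^{1/4})\le R/2$. The set
\[
\mathcal B=\{U\in X:\ \norm{U}_X\le R,\ [U]\le N\}
\]
contains $0$, and it is closed in $X$ by Fatou's lemma. For $U\in\mathcal B$, \eqref{c1} and \eqref{c3} give
\[
\norm{\Phi(U)}_X\le\tfrac12R+\tfrac14R\le R,\qquad[\Phi(U)]\le R+C_*M+\tfrac14N\le N.
\]
By \eqref{c2}, $\Phi$ is Lipschitz on $\mathcal B$ with constant $\frac12$. Hence $\Phi$ has a unique fixed point $U=(n,\bv)$ in $\mathcal B$.

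This fixed point solves \eqref{lin} with $\ff=n\bv$. Since $\bv+n\bv=(1+n)\bv$, the pair $(u,\bv)=(1+n,\bv)$ is a weak solution of \eqref{hp}. As $\ff\in Y_q\cap Y_{p_0}$, Lemmas \ref{lemE}--\ref{lemn} apply to $U$ itself. They give \eqref{reg} and
\[
\norm{U(t)}+\norm{n(t)}_{L^\infty}\to0\quad\text{as }t\to\infty.
\]
In particular $\norm{\ff(t)}_{L^{p_0}}\le N\norm{n(t)}_{L^\infty}\to0$, so \eqref{vq} with exponent $p_0$ gives $\norm{\bv(t)}_{L^{p_0}}\to0$. The remaining cases of \eqref{decay} follow by H\"older's inequality. \qed

\begin{remark}\label{sign}
If $u_0\ge0$, then $u\ge0$. Indeed, locally in time $n\in L^2_tH^1$ and $n_t\in L^2_tH^{-1}$, so the first equation of \eqref{hp} may be tested with $-z$, where $z=\max\{-u,0\}\le|n|$. By Lemma \ref{facts}(a) and Young's inequality,
\[
\frac12\frac{d}{dt}\norm{z}^2+\norm{\nabla z}^2=-\int_{\R^2}z\bv\cdot\nabla z\,dx\le CR\norm{z}^{1-\frac2q}\norm{\nabla z}^{1+\frac2q}\le\norm{\nabla z}^2+C\norm{z}^2.
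\]
Since $z(0)=0$, Gronwall's inequality gives $z=0$.
\end{remark}

\section{Proof of Theorem \ref{orig}}

Let $(u,\bv)=(1+n,\bv)$ be the solution constructed in Section 4. Since $\norm{n(t)}_{L^\infty}$ is integrable near $t=0$, we may define
\[
c(x,t)=c_0(x)\exp\Big(-t-\int_0^tn(x,s)\,ds\Big).
\]
Then $c_t=-uc$ and $-\nabla\ln c=\bv_0+\int_0^t\nabla n\,ds=\bv$. So $(u,c)$ is a weak solution satisfying \eqref{reg} and \eqref{decay}. Moreover $\int_0^t\norm{n}_{L^\infty}ds=o(t)$ as $t\to\infty$ by \eqref{decay}, which gives the exponential decay of $c$ when $c_0$ is bounded.

Finally let $p_0\ge4$, so that $y(t)=\norm{\bv(t)}_{L^4}$ is bounded. We take $L^4$ norms in \eqref{vform} with $\ff=n\bv$. By Lemma \ref{facts}(b), $\norm{\nabla Kn}_{L^4}\le C\norm{n}_{L^4}$. By \eqref{L4} and Young's convolution inequality, all terms not involving $\ff$ therefore lie in $L^4(0,\infty)$. The integrand of the remaining term is at most $Ce^{s-t}\norm{n(s)}_{L^\infty}y(s)$. Choose $t_0$ such that $C\norm{n(s)}_{L^\infty}\le\frac12$ for $s\ge t_0$. The integral over $(0,t_0)$ is $O(e^{-t})$, so there is $m\in L^4(t_0,\infty)$ with
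\[
y(t)\le m(t)+\frac12\int_{t_0}^te^{s-t}y(s)\,ds,\qquad t\ge t_0.
\]
Young's inequality now gives $\norm{y}_{L^4(t_0,T)}\le2\norm{m}_{L^4(t_0,\infty)}$ for every $T>t_0$. Hence $\nabla\ln c\in L^4(0,\infty;L^4)$. \qed

\end{document}
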